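# Even Cycles and Hidden Backdoors in Answer Set Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fichte and Szeider showed that the main problems of disjunctive answer set programming are fixed-parameter tractable in the size of a strong backdoor into an enumerable class of normal programs, provided that the backdoor comes with the input. For target classes defined by forbidden cycles, they removed this proviso only for deletion backdoors, and not for the classes that forbid directed even cycles.

We remove the proviso for *strong* backdoors into all four of their undirected target classes, and for deletion backdoors into the class of programs without directed even cycles. We also settle the detection problem that they left open for the latter class: deleting $k$ vertices from a digraph so as to destroy all cycles of even length is W[1]-hard.

## 1 Introduction

In *answer set programming* (ASP), a problem is encoded as a disjunctive logic program whose answer sets are its solutions. Reasoning about answer sets is complete for the second level of the Polynomial Hierarchy [5]. It becomes tractable when certain cyclic dependencies between atoms are absent [14].

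A *backdoor* is a set of atoms that leads from an arbitrary program into such a tractable *target class*. A *strong* backdoor does so under every truth assignment to its atoms, and a *deletion* backdoor does so when its atoms are erased. Deletion backdoors are strong backdoors, but strong backdoors can be arbitrarily smaller.

The main theorem of Fichte and Szeider [7, Theorem 3.1] makes ASP fixed-parameter tractable in the size of a *given* strong backdoor. To dispense with the given backdoor, they compute a smallest one. This succeeds for Horn programs, and for deletion backdoors into all their acyclicity-based classes except no-DEC and no-DBEC [7, Theorem 5.4]. For strong backdoors into the acyclicity-based classes they obtain only hardness of detection. For deletion backdoors into no-DEC they place detection in XP and leave its fixed-parameter tractability open.

### 1.1 Contribution

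We strengthen the tractability theorem as follows. The target classes are defined in Section 2.2.

**Theorem 1.1.** *Checking, consistency, brave reasoning, skeptical reasoning, counting and enumeration for disjunctive programs are fixed-parameter tractable, without any backdoor being given, for each of the following parameters:*

- *(a) the size of a smallest strong $\mathcal C$-backdoor, where $\mathcal C$ is one of* no-C, no-BC, no-EC, no-BEC;
- *(b) the size of a smallest deletion* no-DEC-*backdoor.*

Part (a) rests on a new fixed-parameter approximation algorithm for strong backdoors. Part (b) is a short consequence of a theorem of Gorsky, Kawarabayashi, Kreutzer, and Wiederrecht [10], and it too uses an approximate backdoor. Our second result shows that this approximation cannot be replaced by exact detection unless FPT = W[1].

**Theorem 1.2.** *Deciding whether a program has a deletion* no-DEC-*backdoor of size at most $k$ is* W[1]-*hard for parameter $k$, even if all rules have the form $a\leftarrow\neg b$. Equivalently,* Directed Even Cycle Transversal *is* W[1]-*hard.*

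The table shows the resulting complexity of reasoning when no backdoor is given.

| Target class | Smallest strong backdoor | Smallest deletion backdoor |
|---|---|---|
| Horn | FPT [7] | FPT [7] |
| no-C, no-BC, no-EC, no-BEC | **FPT** | FPT [7] |
| no-DC, no-DBC | open | FPT [7] |
| no-DEC | open | **FPT** (detection **W[1]-hard**) |
| no-DBEC | open | open |

### 1.2 Background and Related Work

*Strong backdoors.* Gaspers and Szeider [8, 9] approximate strong backdoors of CNF formulas into forests and into bounded treewidth. We take two ideas from them. The first is to branch on a small set that meets every small backdoor, and to unite the results for the two truth values. The second is that many variables attached to many cycles create new cycles. Their obstructions do not serve here, because no-BC and no-BEC contain programs of unbounded treewidth, and because parity matters. Bilyk, Munduzbaev, Sharma, and Siam [2] recently obtained exact detection of strong forest backdoors for non-tautological CNF formulas.

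*Directed even cycles.* Aracena, Cabrera-Crot, and Salinas [1] compute the fixed points of a Boolean network from a set that meets all even cycles of its signed interaction graph. The algorithm of Gorsky et al. [10] approximates such a set. To our knowledge, the parameterized complexity of the exact problem has remained open.

*Hardness of directed cut problems.* Pilipczuk and Wahlström [16] proved that Directed Multicut with four terminal pairs is W[1]-hard. Building on this, Lokshtanov, Ramanujan, Saurabh, and Zehavi [15] proved that Directed *Odd* Cycle Transversal is W[1]-hard. Our bidirected paths and grids derive from these reductions. The odd case relies on making vertices undeletable by duplication. This fails for even cycles, since two odd cycles through twin vertices can combine into an even one. We use a tight budget and a small junction that prevents such combinations.

### 1.3 Paper Organization

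Section 2 collects definitions and the results that we cite. Section 3 treats strong backdoors, and Section 4 treats no-DEC. Section 5 compares the parameters. Statement numbers from [7] refer to its arXiv version.

## 2 Preliminaries

### 2.1 Answer Set Programming

A *program* $P$ is a finite set of *rules*
$$x_1\vee\dots\vee x_l\leftarrow y_1,\dots,y_m,\neg z_1,\dots,\neg z_t .$$
For such a rule $r$, the *head* $H(r)$ consists of the atoms $x_i$, the *positive body* $B^+(r)$ of the $y_i$, and the *negative body* $B^-(r)$ of the $z_i$. A program is *normal* if every head has at most one atom.

For a set $M$ of atoms, $P^M$ arises by discarding the rules whose negative body meets $M$ and erasing all other negative bodies. The set $M$ is an *answer set* if it is a minimal model of $P^M$. *Checking* asks whether a given set is an answer set, and *consistency* whether one exists. *Brave* and *skeptical reasoning* ask whether a given atom lies in some answer set or in all of them.

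A rule $r$ is *tautological* if $B^+(r)$ meets $H(r)\cup B^-(r)$. Removing such rules preserves the answer sets and does not increase any of our parameters. We therefore assume that there are none.

### 2.2 Backdoors and Target Classes

Let $X$ be a set of atoms and $\tau:X\to\{0,1\}$. A rule $r$ *survives* $\tau$ if $H(r)\not\subseteq X$, no atom of $H(r)\cup B^-(r)$ is set to 1, and no atom of $B^+(r)$ is set to 0. The program $P_\tau$ consists of the surviving rules with the atoms of $X$ erased. The program $P-X$ consists of all rules with these atoms erased.

The set $X$ is a *strong $\mathcal C$-backdoor* if $P_\tau\in\mathcal C$ for every $\tau$. It is a *deletion $\mathcal C$-backdoor* if $P-X\in\mathcal C$.

The *dependency digraph* $D_P$ has the atoms as vertices. For each rule $r$ and each $h\in H(r)$, it has

- a *positive* arc $(h,y)$ for every $y\in B^+(r)$, and
- a *negative* arc $(h,y)$ for every $y\in B^-(r)\cup(H(r)\setminus\{h\})$.

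An ordered pair may carry arcs of both signs. The multigraph $U_P$ arises by forgetting directions and merging parallel positive edges. Two parallel edges form a cycle.

A cycle is *bad* if it has a negative edge, and *even* if its number of negative edges is even. The classes no-C, no-BC, no-EC, and no-BEC forbid, respectively, all cycles, bad cycles, even cycles, and bad even cycles in $U_P$. The classes no-DC, no-DBC, no-DEC, and no-DBEC forbid the corresponding directed cycles in $D_P$.

These are the classes of [7] in their starred form, in which rules with empty head are unrestricted. We have made explicit the arcs between head atoms and the arcs of both signs. All these classes consist of normal programs and lie in no-DBEC. The four undirected classes and Horn lie in no-BEC.

The following facts are immediate from the definitions.

**Observation 2.1.**

1. Up to isolated vertices, $D_{P-X}=D_P-X$, and $D_{P_\tau}$ is a subdigraph of it. Hence, for our classes, deletion backdoors are strong backdoors, and supersets of strong backdoors are strong backdoors.
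2. If $\sigma$ and $\tau$ have disjoint domains, then $(P_\sigma)_\tau=P_{\sigma\cup\tau}$.
3. If $H(r)\not\subseteq X$, then $r$ survives the assignment that sets $X\cap B^+(r)$ to 1 and the rest of $X$ to 0.

**Proposition 2.1** ([7, Theorem 3.1 and Proposition 5.1], using [14]). *Given a program $P$ and a strong* no-DBEC-*backdoor $Z$, one can list all answer sets of $P$ in time $4^{|Z|}\|P\|^{O(1)}$, where $\|P\|$ is the size of $P$.*

The list solves all problems named in Theorem 1.1.

### 2.3 Parameterized Complexity and Cycle Transversals

An algorithm runs in *fpt-time* if it takes at most $f(k)N^{O(1)}$ steps on inputs of size $N$ with parameter $k$. For background see [4]. We write $[n]=\{1,\dots,n\}$ and take logarithms to base 2.

Given a vertex set $A$ of an undirected graph, an *even $A$-cycle* is a cycle of even length that meets $A$.

**Proposition 2.2** ([12, 13]). *There is a function $\varphi$ such that, for all $G$, $A$ and $t$, the graph $G$ has $t$ vertex-disjoint even $A$-cycles or a set of at most $\varphi(t)$ vertices that meets all even $A$-cycles. Moreover, a set of at most $k$ vertices that meets all even $A$-cycles can be found, if one exists, in fpt-time for parameter $k$.*

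No explicit bound on $\varphi$ is stated in [12]. Our algorithm never evaluates $\varphi$, which enters only the analysis.

**Proposition 2.3** ([10]). *There are a computable function $\psi$ and an algorithm that, given a digraph and an integer $t$, finds one of the following in fpt-time for parameter $t$:*

- *$t$ directed cycles of even length such that no vertex lies on more than four of them, or*
- *a set of at most $\psi(t)$ vertices that meets all directed cycles of even length.*

As in [7], we translate signs into lengths by *subdivision*. Each positive edge or arc becomes a path of length 2, and each negative one a path of length 3. Even cycles then correspond to cycles of even length. If $A$ is the set of inner vertices of the paths of length 3, bad even cycles correspond to even $A$-cycles. In a transversal, an inner vertex of a path can be replaced by an end of that path. Thus Proposition 2.2 applies to the bad even cycles of $U_P$, and Proposition 2.3 to the even cycles of $D_P$.

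## 3 Strong Backdoors for Undirected Target Classes

It suffices to treat no-BEC, the largest undirected class. In this section, "backdoor" refers to this class, and $n\ge2$ bounds the number of atoms.

### 3.1 Collecting Cycles

We begin with a short list of bad even cycles that no small set can hit. The proof uses the standard method of multiplicative reweighting; compare [3].

**Lemma 3.1.** *Given $P$ and $q\geq1$, one can find in fpt-time for parameter $q$ either*

- *a deletion backdoor of size at most $\varphi(4q)$, or*
- *a list of $T=2q\lceil\log n\rceil+1$ bad even cycles of $U_P$ such that every set of at most $q$ atoms is disjoint from some cycle in the list.*

*Proof.* For nonnegative weights on the atoms, a lightest bad even cycle can be found in polynomial time. Give each edge the mean weight of its ends. For each negative edge $e=uv$ with $u\ne v$, compute a lightest $u$–$v$ path in $U_P-e$ with an odd number of negative edges. After subdivision this is a shortest odd path problem, which reduces to weighted matching [11].

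Start with weight 1 on every atom, and perform up to $T$ rounds. In each round let $\omega$ be the total weight.

If there is no bad even cycle of weight at most $\omega/(4q)$, then there are no $4q$ disjoint bad even cycles. By Proposition 2.2, there is a deletion backdoor of size at most $\varphi(4q)$. We find one by trying the sizes $0,1,2,\dots$, and stop.

Otherwise we append such a cycle to the list and double the weights of its atoms.

After $T$ rounds the total weight is at most $n(1+\frac1{4q})^T\le n\,2^{T/(2q)}$. Each atom therefore lies on at most $\log n+T/(2q)<T/q$ entries of the list. Hence $q$ atoms cannot meet all entries. ∎

### 3.2 Finding a Backdoor Atom

Without bad even cycles, few negative edges can enter a subgraph that has few components.

**Lemma 3.2.** *Let $G$ be a signed multigraph without bad even cycles, $J$ a subgraph with $c$ components, and $Y$ a set of vertices outside $J$. Then at most $2(|Y|+c)$ pairs in $Y\times V(J)$ are joined by a negative edge.*

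*Proof.* Take a spanning forest $F$ of $J$. Color $V(J)$ with two colors so that an edge of $F$ is negative exactly if its ends have different colors. A path in $F$ between vertices of equal color then has an even number of negative edges.

Suppose there are more than $2(|Y|+c)$ pairs, and choose one negative edge for each. For every component of $J$, keep only the chosen edges whose end in that component has the color that is more frequent among these edges. More than $|Y|+c$ edges are kept. So they contain a cycle once every component is contracted to a vertex.

Expand this cycle by paths in $F$. Each path contributes an even number of negative edges, and each vertex of $Y$ on the cycle contributes two. The result is a bad even cycle of $G$, a contradiction. ∎

Let $P$ be normal, let $k\ge1$, and put $s=2^{k+3}$. For each edge $e$ of $U_P$, fix a rule $r_e$ that gives rise to $e$, and let $h_e$ be its head atom. Thus $h_e$ is an end of $e$.

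**Definition 3.1.** Let $\mathcal G$ be a set of $s$ bad even cycles of $U_P$, and let $W$ be the set of their atoms. A *link* is a pair $(y,h_e)$, where $e$ is an edge of a cycle in $\mathcal G$ and $y\in B^-(r_e)$. Let $\deg(y)$ be the number of distinct links with first entry $y$. Put
$$Y=\{y\notin W:\deg(y)\ge s\},\qquad \lambda=\sum_{y\in Y}\deg(y),\qquad S(\mathcal G)=\Big\{y\in Y:\deg(y)\ge\frac{\lambda}{4ks^2}\Big\}.$$
A set $X$ of atoms *fits* $\mathcal G$ if $X\cap W=\emptyset$, some atom of $X$ has positive degree, and all atoms of $X$ with positive degree have degree at least $s$.

Clearly $|S(\mathcal G)|\le4ks^2$. The next lemma is the key step. It says that a fitting backdoor accounts for a fraction of the links that depends only on $k$.

**Lemma 3.3.** *If a strong backdoor $X$ with $|X|\le k$ fits $\mathcal G$, then $X\cap S(\mathcal G)\ne\emptyset$.*

*Proof.* Put $\beta=\sum_{x\in X}\deg(x)\ge1$. Let $J$ be the union of the cycles in $\mathcal G$. It has at most $s$ components and maximum degree at most $2s$.

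Let $E_X$ be the set of edges $e$ of $J$ for which $B^-(r_e)$ meets $X$, and put $A=\{h_e:e\in E_X\}$. Then $|A|\le\beta$, and consequently $|E_X|\le2s\beta$.

We count the links $(y,h_e)$ with $y\in Y\setminus X$. Since $X$ avoids $W$, such a link is a negative edge of $U_{P_\tau}$ whenever $r_e$ survives $\tau$.

*Links with $e\notin E_X$.* Let $\tau$ set all of $X$ to 1. For every edge $e$ of $J-E_X$, the rule $r_e$ survives $\tau$. Hence $U_{P_\tau}$ contains the edges of $J-E_X$ and all links of this kind. The graph $J-E_X$ has at most $s+2s\beta\le3s\beta$ components. By Lemma 3.2, there are at most $2(|Y|+3s\beta)$ such links.

*Links with $e\in E_X$.* Fix an assignment $\tau$ to $X$, and apply Lemma 3.2 in $U_{P_\tau}$ to the edgeless graph on $A$. It shows that at most $2(|Y|+\beta)$ of these links come from rules that survive $\tau$. By Observation 2.1(3), each rule $r_e$ survives some assignment. So there are at most $2^{k+1}(|Y|+\beta)$ such links.

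The two bounds add up to at most $2^{k+2}(|Y|+3s\beta)=\frac s2|Y|+\frac32s^2\beta$. At most $\beta$ further links have their first entry in $Y\cap X$. Since $s|Y|\le\lambda$, we obtain
$$\lambda\le\beta+\frac\lambda2+\frac32s^2\beta,\qquad\text{and hence}\qquad\lambda\le4s^2\beta .$$
Some $x\in X$ has $\deg(x)\ge\beta/k\ge\lambda/(4ks^2)$. As $X$ fits $\mathcal G$, this atom lies in $Y$, and therefore in $S(\mathcal G)$. ∎

**Lemma 3.4.** *Let $k\geq 1$, $s=2^{k+3}$, $q=k2^ks$, and let $T$ be as in Lemma 3.1. Given any program $P$, one can find in fpt-time for parameter $k$ either*

- *a deletion backdoor of size at most $\varphi(4q)$, or*
- *a set $S$ of at most $4ks^2T^s$ atoms that meets every strong backdoor of size at most $k$.*

*Proof.* Suppose first that some rule has two head atoms $h,h'$. If a set $X$ avoids both, the rule survives some assignment to $X$. It then yields two negative edges between $h$ and $h'$, which form a bad even cycle. So we can take $S=\{h,h'\}$.

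Now let $P$ be normal, and apply Lemma 3.1. If it returns a deletion backdoor, we are done. Otherwise let $S$ be the union of the sets $S(\mathcal G)$ over all sets $\mathcal G$ of $s$ cycles from the list. This takes fpt-time, since $(\log n)^c\le f(c)\,n$ for a computable function $f$.

Let $X$ be a strong backdoor with $|X|\le k$. By Lemma 3.3, it suffices to show that $X$ fits one of these sets $\mathcal G$. We choose cycles $C_1,\dots,C_{2^ks}$ from the list, one after another, and *mark* at most $k$ atoms on each.

Let $C_j$ be disjoint from $X$ and from all atoms marked so far. Such a cycle exists, since at most $kj\le q$ atoms have to be avoided. Let $X_j$ be the set of atoms of $X$ that lie in $B^-(r_e)$ for some edge $e$ of $C_j$. For each $x\in X_j$, choose one such edge $e$ and mark $h_e$.

The set $X_j$ is nonempty, as otherwise $C_j$ would persist when all of $X$ is set to 1. In particular, each $C_j$ carries a mark, so the chosen cycles are distinct.

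By the pigeonhole principle, $s$ of the cycles have the same set $X_j=X'$. Let $\mathcal G$ consist of these cycles. The atoms of $X\setminus X'$ have degree 0. Each $x\in X'$ has degree at least $s$, because the atoms marked for $x$ on different cycles are distinct. Thus $X$ fits $\mathcal G$. ∎

### 3.3 Backdoor Approximation

**Theorem 3.1.** *There are a function $g$ and an algorithm that, given $P$ and $k$, runs in fpt-time for parameter $k$ and either finds a strong* no-BEC-*backdoor of size at most $g(k)$ or correctly reports that there is none of size at most $k$.*

*Proof.* We use the recursion of Gaspers and Szeider [8, 9]. For $k=0$, we test in polynomial time whether $U_P$ has a bad even cycle. We return $\emptyset$ if it has none, and report failure otherwise.

For $k\ge1$, apply Lemma 3.4. If it gives a deletion backdoor, return it. Otherwise, for each $y\in S$, run the algorithm on $P_{y=0}$ and on $P_{y=1}$ with parameter $k-1$. If both calls succeed for some $y$, with outputs $Z_0$ and $Z_1$, return $\{y\}\cup Z_0\cup Z_1$. If there is no such $y$, report failure.

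By Observation 2.1, every returned set is a strong backdoor. Its size is at most $g(k)$, where $g(0)=0$ and
$$g(k)=\max\{\varphi(4k2^{2k+3}),\;2g(k-1)+1\}.$$

Suppose that $P$ has a strong backdoor $X$ with $|X|\le k$ and that the algorithm branches. Then there is some $y\in S\cap X$. The set $X\setminus\{y\}$ is a strong backdoor of both $P_{y=0}$ and $P_{y=1}$, so by induction both calls succeed.

The recursion has depth at most $k$ and branching degree at most $8ks^2T^s$. Hence it has at most $f(k)(\log n)^{ks}$ nodes for some computable $f$, and it runs in fpt-time. ∎

*Proof of Theorem 1.1(a).* A strong backdoor into any of the four classes is a strong no-BEC-backdoor. Run the algorithm of Theorem 3.1 for $k=0,1,2,\dots$ until it succeeds. This happens at the latest when $k$ reaches the parameter. Then apply Proposition 2.1 to the output. ∎

## 4 Deletion Backdoors for no-DEC

The deletion no-DEC-backdoors of $P$ are exactly the sets of atoms that meet all even cycles of $D_P$. All cycles in this section are directed.

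### 4.1 Backdoor Evaluation

*Proof of Theorem 1.1(b).* Apply Proposition 2.3 to the subdivision of $D_P$ for $t=1,2,\dots$ until it returns a transversal. If $P$ has a deletion no-DEC-backdoor of size $k$, then any $4k+1$ even cycles include five with a common vertex. So we stop with some $t\le4k+1$ and obtain a deletion backdoor of size at most $\psi(t)$. Observation 2.1(1) and Proposition 2.1 complete the proof. ∎

### 4.2 Backdoor Detection

We reduce from the following problem. It is W[1]-hard, since it contains Multicolored Clique [6].

> **Binary CSP**
>
> *Given:* An integer $n\ge2$ and $m$ constraints $(i,j,R)$, where $i\neq j$ are variables and $R\subseteq[n]\times[n]$.
>
> *Parameter:* $m$.
>
> *Task:* Decide whether there are values $c_i\in[n]$ such that $(c_i,c_j)\in R$ for every constraint $(i,j,R)$.

We construct a signed digraph that has a set of at most $17m$ vertices meeting all even cycles if and only if the instance is satisfiable. Arcs are positive unless stated otherwise.

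**Definition 4.1.** A *selector* consists of the following parts.

- The *ring* is a cycle $w_1\to w_2\to\dots\to w_{2n}\to w_1$, together with negative arcs $w_{t+1}\to w_t$ for $t<2n$. We write $v_p=w_{2p-1}$ for $p\in[n]$.
- The *root* is a vertex $u$ with arcs $u\to w_1$ and $u\to w_{2n}$.
- There are three *ports*. Each is a separate cycle $x_1\to\dots\to x_{n+1}\to x_1$, with arcs $u\to x_2$ and $x_{n+1}\to u$. We call $x_1$ its *gate*.

Each port is of one of two types.

- A *low* port receives arcs $v_p\to x_{p+2}$ for $1\le p<n$. Its *taps* are $t_p=x_p$ for $p\in[n]$.
- A *high* port receives negative arcs $v_p\to x_{n+3-p}$ for $1<p\le n$. Its *taps* are $t_p=x_{n+1-p}$ for $p\in[n]$.

For $c\in[n]$, put $\alpha=c+1$ for a low port and $\alpha=n+2-c$ for a high port. In both cases $2\le\alpha\le n+1$. The *$c$-path* of the port is $x_1\to\dots\to x_{\alpha-1}$. It contains exactly the taps $t_p$ with $p\le c$ in a low port, and exactly those with $p\ge c$ in a high port.

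Let $Z_c$ consist of $v_c$ and the vertex $x_\alpha$ of each port, so $|Z_c|=4$. The *$c$-core* consists of all vertices of the selector that are neither in $Z_c$ nor on a $c$-path.

**Lemma 4.1.** *A set $Z$ that meets all even cycles of a selector contains at least four of its vertices. If it contains exactly four, then for some $c\in[n]$ it avoids all three $c$-paths.*

*Proof.* The ring and the ports give four disjoint even cycles. If $Z$ contains exactly four vertices of the selector, it has one on each of these cycles, and $u\notin Z$. Let $w_t$ be its vertex on the ring, and put $c=\lceil t/2\rceil$.

For each port we give an even cycle that $Z$ can meet only in $x_\alpha,\dots,x_{n+1}$. The single vertex of $Z$ in that port then lies outside the $c$-path, as required.

- If $\alpha=2$, take $u,x_2,\dots,x_{n+1}$.
- If the port is low and $\alpha>2$, then $c>1$. Take $u,w_1,w_2,\dots,v_{c-1},x_{c+1},\dots,x_{n+1}$. This cycle has no negative arc, and it avoids $w_t$ because $2c-3<t$.
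- If the port is high and $\alpha>2$, then $c<n$. Take $u,w_{2n},w_{2n-1},\dots,v_{c+1},x_{n+2-c},\dots,x_{n+1}$. This cycle has $(2n-2c-1)+1$ negative arcs, and it avoids $w_t$ because $2c+1>t$. ∎

**Lemma 4.2.** *The $c$-core contains no even cycle. Every arc of the selector that leaves a $c$-path ends in $Z_c$.*

*Proof.* The second statement holds because $x_{n+1}$ is not on a $c$-path.

Deleting $v_c$ splits the ring into a left and a right bidirected path, either of which may be empty. The only possible arc between them is $w_{2n}\to w_1$. So the only cycles of the core that avoid $u$ are those of length 2 in these paths, and each has one negative arc.

A cycle of the core through $u$ returns to $u$ from the segment $x_{\alpha+1},\dots,x_{n+1}$ of one port. Since $\alpha\ge2$, it does not enter this segment by the arc $u\to x_2$. So it runs from $u$ through the ring to some $v_p$ and enters the segment from there.

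If the port is low, then $p+2>c+1$ and $p\ne c$, so $p>c$. The only path in the ring from $u$ to $v_p$ is then $u,w_{2n},w_{2n-1},\dots,v_p$. The cycle has $2n-2p+1$ negative arcs.

If the port is high, then $n+3-p>n+2-c$ and $p\neq c$, so $p<c$. The cycle reaches $w_1$ from $u$ either directly or through $w_{2n}$ alone, and continues along $w_1,w_2,\dots,v_p$. Its only negative arc is the one that leaves $v_p$.

In both cases the cycle is odd. ∎

**The construction.** An *occurrence* is a constraint together with one of its two variables. For each occurrence $o$ we take two selectors.

- The *source* of $o$ has one low port and two high ports.
- The *sink* of $o$ has one high port and two low ports, and all its arcs are reversed.

Reversal preserves even cycles, so Lemma 4.1 also holds for sinks, and so does the first statement of Lemma 4.2. A $c$-path starts at the gate in a source and ends at the gate in a sink. We join the selectors in two ways, using every port exactly once.

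*Comparators.* A comparator from $o$ to $o'$ uses a high port of the source of $o$, with gate $a$ and taps $t_p$. It also uses a low port of the sink of $o'$, with gate $b$ and taps $t'_p$. It adds the arc $b\to a$ and the arcs $t_p\to t'_{p+1}$ for $p<n$.

Order the occurrences of each variable cyclically. For every occurrence $o$, add one comparator from $o$ to $o$ and another from $o$ to its successor.

*Grids.* Consider a constraint $(i,j,R)$, with occurrences $o_1$ of $i$ and $o_2$ of $j$. For $\ell=1,2$, its grid uses the low port of the source of $o_\ell$, with gate $a_\ell$, and the high port of the sink of $o_\ell$, with gate $b_\ell$. We add a vertex $g_{p,q}$ for each $(p,q)\in R$, and the following paths for all $p,q\in[n]$.

- *Row $p$* starts at tap $t_p$ of the source port of $o_1$. It visits the vertices $g_{p,q}$ in order of decreasing $q$, and ends at tap $t_p$ of the sink port of $o_1$.
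- *Column $q$* starts at tap $t_q$ of the source port of $o_2$. It visits the vertices $g_{p,q}$ in order of decreasing $p$, and ends at tap $t_q$ of the sink port of $o_2$.

Finally, we add two *junction* vertices $z_1,z_2$ with the arcs
$$z_1\to z_2,\qquad b_1\to z_1\to a_1,\qquad b_1\to z_2\to a_1,$$
and the two negative arcs $b_2\to z_1$ and $z_2\to a_2$.

Let $D$ be the resulting signed digraph. The *block* of a constraint consists of its four selectors, its vertices $g_{p,q}$, and its junction vertices. The $m$ blocks partition $V(D)$.

**Lemma 4.3.** *If a set $Z$ with $|Z|\le17m$ meets all even cycles of $D$, then the instance is satisfiable.*

*Proof.* By Lemma 4.1, $Z$ has at least eight vertices in the two selectors of each occurrence $o$. Call $o$ *tight* if it has exactly eight. In that case Lemma 4.1 provides a value $c_o$ for the source and a value $d_o$ for the sink.

*Claim: If there is a comparator from $o$ to $o'$ and both are tight, then $d_{o'}\le c_o$.*

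Suppose not, and put $p=c_o$. Follow the $c_o$-path from $a$ to $t_p$, and take the arc to $t'_{p+1}$. This tap lies on the $d_{o'}$-path, which we follow to $b$ before returning to $a$. The cycle has no negative arc and avoids $Z$, a contradiction. This proves the claim.

In particular, $d_o\le c_o$ for every tight $o$. Now consider a constraint $(i,j,R)$ with occurrences $o_1,o_2$.

If $o_1$ is tight and $d_{o_1}\le p\le c_{o_1}$, there is a path from $a_1$ along row $p$ to $b_1$ whose vertices in the selectors avoid $Z$. It closes to an even cycle through $z_1$, and to another one through $z_2$.

If $o_2$ is tight and $d_{o_2}\le q\le c_{o_2}$, there is such a path from $a_2$ along column $q$ to $b_2$. It closes through $z_1,z_2$ to a cycle with two negative arcs.

Hence, if $o_1$ or $o_2$ is tight, $Z$ contains a vertex of the block outside its selectors. If neither is tight, $Z$ has at least 18 vertices in the block. So $Z$ has at least 17 vertices in every block, and therefore exactly 17.

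It follows that both $o_1$ and $o_2$ are tight, and that $Z$ has a single vertex of the block outside the selectors. This vertex lies on both cycles obtained from a row, so it is not a junction vertex. It is therefore some $g_{p,q}$, and it lies on all the rows and columns considered above. Consequently
$$d_{o_1}=c_{o_1}=p,\qquad d_{o_2}=c_{o_2}=q,\qquad (p,q)\in R .$$

Thus $c_o=d_o$ for all occurrences $o$. By the claim, $c_{o'}\le c_o$ whenever $o'$ is the successor of $o$. As the order is cyclic, all occurrences of a variable have the same value. These values satisfy every constraint. ∎

**Lemma 4.4.** *If the instance is satisfiable, then some set of $17m$ vertices meets all even cycles of $D$.*

*Proof.* Let $(c_i)$ be a satisfying assignment. In every selector that belongs to an occurrence of a variable $i$, delete $Z_{c_i}$. In the grid of every constraint $(i,j,R)$, delete $g_{c_i,c_j}$. These are $17m$ vertices. In what follows, cores and port paths refer to the chosen values.

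Arcs enter a source from outside only at gates, and gates lie on port paths. By Lemma 4.2, no remaining arc enters the core of a source. Symmetrically, no remaining arc leaves the core of a sink. So a remaining cycle that meets a core lies inside it, and it is odd by Lemma 4.2.

Remove the cores as well. What is left is a disjoint union of *pieces*, one for each comparator and one for each grid, each including the paths of its ports.

Consider a comparator for variable $i$. Its source path has the taps $t_p$ with $p\ge c_i$, and its sink path has the taps $t'_p$ with $p\le c_i$. No arc $t_p\to t'_{p+1}$ joins them, so this piece is acyclic.

Consider the grid of $(i,j,R)$. Without $z_1,z_2$ its piece is acyclic, because $p+q$ decreases along arcs between vertices $g_{p,q}$. A cycle therefore alternates between two kinds of paths:

- *passages*, which lead from $\{a_1,a_2\}$ to $\{b_1,b_2\}$ outside the junction and have no negative arcs;
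- *returns*, which lead back through the junction.

There is no passage from $a_1$ to $b_1$. Such a passage would enter the grid in a row $p\le c_i$ and leave it in a row $p'\ge c_i$. Row arcs preserve the first index of $g_{p,q}$, and column arcs decrease it. So the passage would follow row $c_i$ throughout, and this row contains the deleted vertex $g_{c_i,c_j}$. By symmetry, there is no passage from $a_2$ to $b_2$.

A cycle with one passage thus returns from $b_2$ to $a_1$, or from $b_1$ to $a_2$. It has exactly one negative arc.

A cycle with two passages would use passages from $a_1$ to $b_2$ and from $a_2$ to $b_1$. It would need disjoint returns from $b_2$ to $a_2$ and from $b_1$ to $a_1$. The former uses both junction vertices and the latter uses at least one, so this is impossible.

No cycle has more than two passages, since each passage starts at $a_1$ or $a_2$. Hence no even cycle remains. ∎

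*Proof of Theorem 1.2.* The digraph $D$ is constructed in polynomial time. Let $D'$ be its subdivision as in Section 2.3. By Lemmas 4.3 and 4.4, the instance is satisfiable if and only if at most $17m$ vertices meet all cycles of even length in $D'$. This proves that Directed Even Cycle Transversal is W[1]-hard.

Let $P$ have the rule $a\leftarrow\neg b$ for each arc $(a,b)$ of $D'$. Then $D_P$ is $D'$ with all arcs negative. Its even cycles are the cycles of even length, so the transversals of $D'$ are exactly the deletion no-DEC-backdoors of $P$. ∎

## 5 Theoretical Comparison of the Parameters

Each parameter of Theorem 1.1 can be constant on programs for which all backdoor parameters that are shown to be tractable in [7] are unbounded.

**Example 5.1.** Consider the program
$$\{\,a_i\leftarrow x,\neg b_i;\ \ b_i\leftarrow\neg x,\neg a_i\ :\ i\in[n]\,\}.$$
Both assignments to $x$ leave a forest, so $\{x\}$ is a strong no-C-backdoor. The program has $n$ disjoint directed bad even cycles. Every deletion backdoor into a subclass of no-DBEC therefore has at least $n$ atoms. The same holds for strong Horn backdoors, which are deletion backdoors [7, Lemma 4.1].

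Since Horn and the four undirected classes lie in no-BEC, the size of a smallest strong no-BEC-backdoor strictly dominates the deletion parameters of all five classes.

**Example 5.2.** Take $n$ disjoint copies of
$$\{\,a\leftarrow\neg b,\neg c;\ \ b\leftarrow\neg d;\ \ c\leftarrow\neg d;\ \ d\leftarrow\neg a\,\}.$$
Every directed cycle has three negative arcs, so the program is in no-DEC. No copy is in no-DBC or in no-BEC. Every backdoor into a subclass of either class, strong or deletion, has at least $n$ atoms.

## 6 Summary and Future Work

We have shown that ASP remains fixed-parameter tractable when the backdoor is not given, for strong backdoors into every undirected acyclicity-based class and for deletion backdoors into no-DEC. Exact detection of the latter is W[1]-hard. Together with [7], this determines for each acyclicity-based class of Fichte and Szeider whether deletion backdoor detection is fixed-parameter tractable, assuming FPT ≠ W[1].

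Our running times inherit very large functions from Propositions 2.2 and 2.3, and it would be useful to reduce them. Two cases of reasoning without a given backdoor remain open. One is deletion backdoors into no-DBEC, where Theorem 1.1(b) covers only programs in which every directed cycle is bad. The other is strong backdoors into the directed classes, and in particular into the class no-DBC of stratified programs. There Lemma 3.2 has no analogue, since an acyclic digraph can have arbitrarily dense negative arcs.
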